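\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vol}{vol}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ul}{\underline}
\allowdisplaybreaks

\begin{document}

\title[Torus links and $(s,t)$-log characters]
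{Torus Links $T_{cs,ct}$ and $(s,t)$-log Characters\\ for Simple Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate quantum invariants of torus links to logarithmic $(s,t)$ characters,
for every simple Lie algebra and all coprime $s$ and $t$.
The Kashaev invariant of $T_{2s,2t}$ is a radial limit of the singlet character.
With three or more components it is a Gauss sum, which is read off from the
triplet character. Both characters are also obtained from the tails of the
colored invariants. We compute them by means of the nilpotent cone.
Along the way we prove Kanade's conjecture on asymptotic weight multiplicities.
\end{abstract}

\maketitle

\section{Introduction}

Torus links are among the few links whose quantum invariants can be followed
exactly both at roots of unity and at large colors. In either regime one meets
$q$-series from conformal field theory.

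At a root of unity one studies the Kashaev invariant~\cite{Kas}, a special value
of the colored Jones polynomial~\cite{MM}. For $T_{s,t}$ and $T_{2,2t}$ it is a
limit of an Eichler integral~\cite{HK,Hik}. At large colors one studies the tail,
which for $T_{2,2t}$ is the character of the singlet $(1,t)$-log VOA~\cite{BM}.
Hikami and Sugimoto~\cite[Theorems 5.1 and 5.2]{HS} proved that both the Kashaev
invariant and the tail of $T_{2s,2t}$ are governed by the singlet character of
the $(s,t)$-log VOA of~\cite{FGST}. They also found the triplet characters in the
tail of $T_{3s,3t}$. These results concern $\mathfrak{sl}_2$. The extension to
higher rank and to the links $T_{rs,rt}$ is raised at the end of~\cite{HS}.

In higher rank the closest results are Kanade's. For $s=1$ and symmetric powers
of $\mathfrak{sl}_r$, he obtained singlet and triplet characters as
tails~\cite{Kan2}. For torus knots he obtained minimal model characters,
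first for symmetric powers~\cite{Kan1}, and then for simply-laced algebras under
a conjecture on weight multiplicities~\cite{Kan3}. Stability of the invariants of
torus knots in rank two was proved in~\cite{GV}. On the side of roots of unity,
Murakami and Terashima~\cite{MT} identified radial limits of higher rank
homological blocks with WRT invariants of Seifert homology spheres.

Our aim is to extend both theorems of~\cite{HS} to every simple Lie algebra $\g$,
all coprime $s,t\ge1$, and any number $c\ge2$ of components. Let $l$ be the rank
of $\g$ and $d$ the number of positive roots. For a dominant weight $\beta$ we
take an irreducible module $\bL_\beta$ over the principal $W$-algebra, with
highest weight $\beta+2\rho-\rho/s-\rho/t$, and we put
$\cX^{\sing}=\bigoplus_\beta L(\beta)_0\otimes\bL_\beta$.
At every root of unity $\zeta$, of order $N$, we prove
\[
  \langle T_{2s,2t}\rangle_\zeta
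  =\omega\,(stN)^d\lim_{q\to\zeta}\eta(\tau)^l\ch\cX^{\sing}
\]
with an explicit phase $\omega$. For $c\geq3$ the triplet character takes the
place of the singlet (Theorem~\ref{thm:K}). We also split every colored invariant
of $T_{cs,ct}$ into a part made of the $\ch\bL_\beta$, which yields the singlet
and triplet characters at large colors, and a part which decays exponentially at
every root of unity (Theorem~\ref{thm:T}). For $\mathfrak{sl}_2$ the second part
is the theta series subtracted in~\cite{HS}.

Our characters are those of~\cite{FGST} when $\g=\mathfrak{sl}_2$, and those of
Feigin and Tipunin~\cite{FT,Sug} when $s=1$ and $\g$ is simply-laced. In the
other cases they are characters of explicit $W$-algebra modules, and we do not
construct a larger VOA acting on them. Nor do we treat quantum modularity.

Section~\ref{sec:J} expresses the link invariants through a theta series, whose
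behavior at roots of unity is determined in Section~\ref{sec:theta}. The Kashaev
invariant is evaluated in Section~\ref{sec:K}. Section~\ref{sec:log} contains the
two main theorems and the proof of Kanade's conjecture. The characters are
computed geometrically in Section~\ref{sec:cone}.

\section{Colored Invariants for $T_{cs,ct}$}\label{sec:J}

Let $W$, $P$, $Q$ and $h$ be the Weyl group, weight lattice, root lattice and
Coxeter number of $\g$. We normalize the invariant form by $|\alpha|^2=2$ for
short roots, and put $d_\alpha=|\alpha|^2/2\in\{1,r^\vee\}$, where $r^\vee$ is
the lacing number. Then $Q$ is even and $(P,Q)\subset\Z$. The integers $s,t\ge1$
are coprime. Since $T_{cs,ct}=T_{ct,cs}$, we may assume that $s$ is prime to
$r^\vee$.

We write $\chi_\beta$ for the character of the irreducible module $L(\beta)$, and
$m_V(\nu)$, $m_\beta(\nu)$ for the weight multiplicities of $V$, $L(\beta)$.
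Put $\e(x)=\exp(2\pi\mathrm{i}x)$, $q^x=\e(x\tau)$, and
\[
  \Delta=\sum_{w\in W}\sgn(w)e^{w\rho},\qquad D=(-1)^d\Delta^2,\qquad
  \Delta_q=\sum_{w\in W}\sgn(w)q^{(w\rho,\rho)}
  =\prod_{\alpha>0}\bigl(q^{\frac{(\rho,\alpha)}2}-q^{-\frac{(\rho,\alpha)}2}\bigr).
\]

Color the components of $T_{cs,ct}$ by $L(\lambda_1),\dots,L(\lambda_c)$ and give
them the framing induced by the torus. This link is a parallel of $T_{s,t}$, so
its unnormalized invariant $J$ depends only on $V=\bigotimes_iL(\lambda_i)$.
The Rosso--Jones formula~\cite{RJ,Mor} states that
\[
  J=\sum_{\mu\in P_+}k_\mu\,q^{\frac{t}{2s}(\mu,\mu+2\rho)}\dim_qL(\mu),
  \qquad\text{where}\quad\sum_\nu m_V(\nu)e^{s\nu}=\sum_\mu k_\mu\chi_\mu .
\]
Following Morton~\cite{Mor}, we use Weyl's formula to rewrite this as
\[
  \Delta_q\,J=\sum_{\nu}m_V(\nu)\,q^{\frac t{2s}(|s\nu+\rho|^2-|\rho|^2)}
  \sum_{w}\sgn(w)\,q^{(s\nu+\rho,w\rho)} .
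\]
Complete the square, replace $w$ by $ww_0$, and use the $W$-invariance of $m_V$.
The result is
\begin{equation}\label{eq:RJ}
  J=\frac{(-1)^d\,q^{-\frac{s^2+t^2}{2st}|\rho|^2}}{\Delta_q}\,\cJ(V),\qquad
  \cJ(V)=\sum_{\nu\in P}m_V(\nu)f(\nu),
\end{equation}
where
\begin{equation}\label{eq:f}
  f(\nu)=\frac1{|W|}\sum_{\sigma,\sigma'\in W}\sgn(\sigma\sigma')\,
  q^{\frac{st}2|\nu+\xi|^2},\qquad
  \xi=\xi_{\sigma,\sigma'}=\frac{\sigma\rho}s-\frac{\sigma'\rho}t .
\end{equation}
When $f$ is summed against a $W$-invariant function, we may set $\sigma'=1$ and
drop the factor $1/|W|$.

\section{Theta Series at Roots of Unity}\label{sec:theta}

Fix coprime integers $N\ge1$ and $N'$, and put
\[
  \tau=\frac{N'}N+\frac{\mathrm{i}\epsilon}{2\pi},\qquad \zeta^x=\e(xN'/N),
  \qquad\text{so that}\quad q^x=\zeta^xe^{-\epsilon x}.
\]
The sign $\simeq$ means equality up to $O(e^{-\varkappa/\epsilon})$ as
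$\epsilon\downarrow0$, for some $\varkappa>0$.

Let $Q^\vee$ and $Q^*$ be the lattices dual to $P$ and $Q$. We view $e^\nu$ as
the function $\e((\nu,x))$ on $\T=\mathfrak h_{\mathbb R}/Q^\vee$, so that
$D(x)=\prod_{\alpha>0}4\sin^2\pi(\alpha,x)$. Lebesgue measure is scaled to give
$\T$ volume one. We shall need the finite subgroups
$Z=Q^*/Q^\vee$ and $Y=\frac1NQ^*/Q^\vee$ of $\T$.

\subsection{Gauss Sums}
Since $st\xi\in P$, the function $\nu\mapsto\zeta^{\frac{st}2|\nu+\xi|^2}$ on $P$
is periodic modulo $NQ$. Hence it equals $\sum_{y\in Y}G_\xi(y)\e(-(\nu,y))$,
where
\[
  G_\xi(y)=\frac1{|Z|N^l}\sum_{\nu\in P/NQ}\zeta^{\frac{st}2|\nu+\xi|^2}\e((\nu,y)).
\]
Define the entire functions
\[
  A_y(u)=\frac1{|W|}\sum_{\sigma,\sigma'}\sgn(\sigma\sigma')\,G_\xi(y)\,\e(-(\xi,u)).
\]
The next lemma extends the cancellation of Gauss sums used in~\cite[\S4]{HS}.

\begin{lemma}\label{lem:G}
If $\alpha$ is a root with $(\alpha,y)\in\Z$, then $G_\xi(y)$ does not change
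when $\sigma$ is replaced by $r_\alpha\sigma$. For every $y\in Y$ the function
$B_y(u)=A_y(u)/D(y+u)$ is analytic near $u=0$.
\end{lemma}

\begin{proof}
Fix $\nu\in P$ and put $n=(\sigma\rho,\alpha^\vee)$, $m=(\sigma'\rho,\alpha^\vee)$
and $j=(\nu,\alpha^\vee)$. The replacement turns $\xi$ into
$\xi'=\xi-n\alpha/s$, and
\[
  \frac{st}2\bigl(|\nu+k\alpha+\xi|^2-|\nu+k'\alpha+\xi'|^2\bigr)
  =d_\alpha\bigl(s(k-k')+n\bigr)\bigl(t(k+k'+j)-m\bigr).
\]
Write $N=N_1N_2$ with $N_1$ prime to $sN_2$ and $N_2$ prime to $t$. The
congruences $s(k-k')+n\equiv0\pmod{N_1}$ and $t(k+k'+j)\equiv m\pmod{N_2}$ define
a bijection $k\mapsto k'$ of $\Z/N\Z$, under which the right side is divisible by
$N$. As $\e((\cdot,y))$ is constant on $\nu+\Z\alpha$, the first claim follows.

For such a root $\alpha$, the terms $\sigma$ and $r_\alpha\sigma$ of $A_y(u)$
cancel when $(\alpha,u)=0$. Moreover $A_{wy}(wu)=A_y(u)$ for $w\in W$, and
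$r_\alpha y=y$ in $\T$. So $A_y$ is $r_\alpha$-invariant, and hence divisible by
$(\alpha,u)^2$. Near $u=0$ the function $D(y+u)$ is a unit times the product of
these squares over the positive roots with $(\alpha,y)\in\Z$.
\end{proof}

For $z\in Z$ the lemma applies to all roots. Since also $G_{w\xi}(z)=G_\xi(z)$,
the number $G_\xi(z)$ is independent of $\sigma$ and $\sigma'$. Thus
$|W|A_z(u)=G_\xi(z)\Delta(-u/s)\Delta(u/t)$, while $D(z+u)=\Delta(-u)\Delta(u)$.
For $\kappa\in P$ we obtain
\begin{equation}\label{eq:g}
  |W|\sum_{z\in Z}\e(-(\kappa,z))B_z(0)=\frac{g_\kappa}{(st)^d},\qquad
  g_\kappa=\frac1{N^l}\sum_{\nu\in(\kappa+Q)/NQ}
  \zeta^{\frac{st}2|\nu+\frac\rho s-\frac\rho t|^2}.
\end{equation}

\subsection{Radial Limits}
A function $R$ on $P$ of polynomial growth defines a distribution on $\T$ by
$\langle R,e^\nu\rangle=R(\nu)$. Let
\[
  \Gamma_\epsilon(u)=\frac1{\vol(P)}\Bigl(\frac{2\pi}{\epsilon st}\Bigr)^{l/2}
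  \exp\Bigl(-\frac{2\pi^2|u|^2}{\epsilon st}\Bigr),
\]
where $\vol$ denotes the covolume. This is a Gaussian of mass one. Take a smooth
cutoff $\psi\geq0$ with small support, equal to $1$ near $0$, and define a smooth
function on $\T$ by
\[
  \mathcal G_\epsilon(x)=\sum_{y\in Y}(\psi\,\Gamma_\epsilon B_y)(x-y).
\]

\begin{prop}\label{prop:rad}
If $R$ has polynomial growth, then
$\sum_\nu R(\nu)f(\nu)\simeq\langle DR,\mathcal G_\epsilon\rangle$.
\end{prop}

\begin{proof}
Insert the Fourier expansion of $\zeta^{\frac{st}2|\nu+\xi|^2}$ into
$F=\sum_\nu f(\nu)e^\nu$. Poisson summation gives
\[
  F(x)=\sum_{y\in\frac1NQ^*}\Gamma_\epsilon(x-y)A_y(x-y).
\]
The $A_y$ are independent of $\epsilon$, and their derivatives are bounded on
$\mathfrak h_{\mathbb R}$. So $F-D\mathcal G_\epsilon$ is exponentially small in
every $C^k$ norm on $\T$. Now pair with $R$, which has finite order.
\end{proof}

\section{Kashaev Invariant of $T_{cs,ct}$}\label{sec:K}

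Color all components by $L((N-1)\rho)$. Its character is
$\chi(x)=\Delta(Nx)/\Delta(x)$ and its quantum dimension is
$\Delta_{q^N}/\Delta_q$. We define
\[
  \langle T_{cs,ct}\rangle_\zeta=\lim_{\epsilon\downarrow0}\frac{J}{\dim_qL((N-1)\rho)} .
\]
For $\mathfrak{sl}_2$ and $N'=1$ this is Kashaev's invariant, up to a root of
unity coming from the framing. Put $\Pi=\prod_{\alpha>0}(\rho,\alpha)$. Then
$\Delta_{q^N}\sim\zeta^{N|\rho|^2}(-\epsilon N)^d\,\Pi$ with
$\zeta^{N|\rho|^2}=\pm1$, and \eqref{eq:RJ} gives
\begin{equation}\label{eq:Kdef}
  \langle T_{cs,ct}\rangle_\zeta
  =\omega\lim_{\epsilon\downarrow0}
  \frac{\cJ\bigl(L((N-1)\rho)^{\otimes c}\bigr)}{(\epsilon N)^d\,\Pi},\qquad
  \omega=\zeta^{\left(N-\frac{s^2+t^2}{2st}\right)|\rho|^2}.
\end{equation}

\begin{prop}\label{prop:K}
We have
\begin{align}
  \langle T_{2s,2t}\rangle_\zeta&=\omega\,(stN)^d\,|W|\sum_{y\in Y}B_y(0),\label{eq:K2}\\
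  \langle T_{cs,ct}\rangle_\zeta&=\omega\,N^{d(c-1)}\,g_{c(N-1)\rho}
  \qquad(c\ge3).\label{eq:K3}
\end{align}
\end{prop}

\begin{proof}
For $V=L((N-1)\rho)^{\otimes c}$ the distribution $m_V$ is the real function
$\chi^c$. We have $D(x)\chi(x)^2=D(Nx)$, and $D(N(y+u))=D(Nu)$ for $y\in Y$. By
Proposition~\ref{prop:rad},
\[
  \cJ(V)\simeq\sum_{y\in Y}\int\Gamma_\epsilon(u)D(Nu)\,
  \psi(u)\,\chi(y+u)^{c-2}B_y(u)\,du .
\]
The nonnegative function $\Gamma_\epsilon(u)D(Nu)$ has mass
\[
  I_\epsilon=\sum_{w,w'}\sgn(ww')\,e^{-\frac{\epsilon st}2N^2|w\rho-w'\rho|^2}
  \sim|W|\,(\epsilon stN^2)^d\,\Pi
\]
by the denominator formula. Its mass outside any neighborhood of $0$ is
exponentially small. Hence $\cJ(V)/I_\epsilon\to\sum_y\chi(y)^{c-2}B_y(0)$, and
$c=2$ gives \eqref{eq:K2}. The function
$\chi(x)=\prod_{\alpha>0}\sin\pi N(\alpha,x)/\sin\pi(\alpha,x)$ vanishes on
$Y\setminus Z$, and it equals $N^d\e((N-1)(\rho,z))$ at $z\in Z$. Since
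$2\rho\in Q$, formula \eqref{eq:K3} follows from \eqref{eq:g}.
\end{proof}

For instance, with $\mathfrak{sl}_2$ and $N=2$, formula \eqref{eq:K3} gives the
determinants $4$ and $0$ of $T_{3,3}$ and $T_{4,4}$.

\section{log VOA}\label{sec:log}

\subsection{$(s,t)$-log Characters}
Consider the principal $W$-algebra $\mathcal W^k(\g)$ at the level
$k=-h^\vee+s/(r^\vee t)$. Let $\bL(x)$ be its irreducible highest weight module
attached to the central character of the $\g$-Verma module of highest weight
$sx-\rho$. It depends only on the orbit $Wx$, and it is a quotient of a Verma
module with normalized character $q^{\frac{st}2|x|^2}/\eta(\tau)^l$;
see~\cite{Ara}. For $\beta\in P_+$ and $\kappa\in P$ we define
\[
  \bL_\beta=\bL\Bigl(\beta+2\rho-\frac\rho s-\frac\rho t\Bigr),\qquad
  \cX^\kappa=\bigoplus_{\beta\in P_+\cap(\kappa+Q)}L(\beta)\otimes\bL_\beta,\qquad
  \cX^{\sing}=\bigoplus_{\beta\in P_+}L(\beta)_0\otimes\bL_\beta .
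\]
We call $\ch\cX^\kappa$ and $\ch\cX^{\sing}$ the triplet and singlet characters.

Let $\av$ denote the average over $W$, and $\nu^+$ the dominant weight in $W\nu$.
Weights are ordered by dominance. The following is proved in
Section~\ref{sec:cone}.

\begin{prop}\label{prop:E}
There are a basis $(E_\gamma)_{\gamma\in P_+}$ of $\Q[P]^W$ and integers
$R_\gamma(\nu)$, depending only on $\g$, with the following properties.
\begin{enumerate}
\item[(a)] $\av(e^\nu)=\sum_{\gamma}R_\gamma(\nu)E_\gamma$. Here
  $R_\gamma(\gamma)=1$, and $R_\gamma(\nu)=0$ unless $\gamma\le\nu^+$.
\item[(b)] $E_{\beta+2\rho}=(-1)^d\chi_\beta D/|W|$ for $\beta\in P_+$.
\item[(c)] $0\le R_\gamma(\nu)\le C(1+|\nu|)^{2d}$, with $C$ depending only on $\g$.
\item[(d)] The series $X_\gamma=\sum_\nu R_\gamma(\nu)f(\nu)$ satisfy
  $X_{\beta+2\rho}=(-1)^d\eta^l\ch\bL_\beta$ for all $s,t$. If $s,t\ge h$, then
  every $X_\gamma/\eta^l$ is an irreducible character up to sign.
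\end{enumerate}
\end{prop}

We put $\partial=P_+\setminus(2\rho+P_+)$. Two cases connect our characters with
the known ones.

For $\mathfrak{sl}_2$ we have $\partial=\{0,\rho\}$, and (a), (b) give
$R_\gamma(\nu)=1$ whenever $\gamma\le\nu^+$. Therefore
\[
  \eta\ch\cX^{\sing}=-\sum_{j\in\Z}|j|f(j\alpha),\quad
  \eta\ch\cX^0=-\sum_{j\in\Z}j^2f(j\alpha),\quad
  \eta\ch\cX^\rho=-\sum_{j\in\Z}j(j+1)f(j\alpha+\rho).
\]
These are the characters of $(\cX_{1,1}^+)^{h=0}$, $\cX^+_{1,1}$ and
$\cX^-_{1,1}$ in~\cite{FGST,HS}.

For $s=1$ we have
$X_\gamma=(-1)^d\sum_{\mu\in P}\langle R_\gamma,e^\mu\Delta\rangle\,
q^{\frac t2|\mu-\rho/t|^2}$. By (b), $\av(e^\mu\Delta)$ equals
$\sgn(w)E_{\beta+2\rho}$ for $\mu=w(\beta+\rho)$, and it vanishes for singular
$\mu$. So $X_\gamma=0$ for $\gamma\in\partial$, and
\[
  \eta^l\ch\bL_\beta=\sum_{w\in W}\sgn(w)\,q^{\frac t2|w(\beta+\rho)-\rho/t|^2}.
\]
For simply-laced $\g$ this gives the character formulas of the $(1,t)$-log VOA
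and its singlet~\cite{FT,Sug}.

\subsection{Characters and Kashaev Invariant}

\begin{theorem}\label{thm:K}
Let $\g$ be a simple Lie algebra, $s,t\geq1$ coprime, and $\zeta$ a root of unity
of order $N$. The radial limit of $\eta^l\ch\cX^{\sing}$ at $\zeta$ exists, and
\begin{equation}\label{eq:main2}
  \langle T_{2s,2t}\rangle_\zeta
  =\omega\,(stN)^d\lim_{\epsilon\downarrow0}\eta(\tau)^l\ch\cX^{\sing}.
\end{equation}
For $c\ge3$ and $\kappa=c(N-1)\rho$,
\begin{equation}\label{eq:main3}
  \langle T_{cs,ct}\rangle_\zeta
  =\omega\,N^{d(c-1)}(st)^{\frac{\dim\g}2}\vol(Q)
  \lim_{\epsilon\downarrow0}\Bigl(\frac\epsilon{2\pi}\Bigr)^{l/2}\eta(\tau)^l\ch\cX^\kappa .
\end{equation}
\end{theorem}

\begin{proof}
By (a) and (c), $R_\gamma$ is a $W$-invariant distribution. Its value on an
element of $\Q[P]^W$ is the coefficient of $E_\gamma$. So (b) gives
\begin{equation}\label{eq:DR}
  \langle DR_\gamma,\chi_\beta\rangle=(-1)^d\,|W|\,\delta_{\gamma,\beta+2\rho}.
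\end{equation}
Recall that an invariant distribution is determined by its values on the
$\chi_\beta$.

Put $R=(-1)^d\sum_\beta m_\beta(0)R_{\beta+2\rho}$. Only terms with
$|\beta|\le|\nu|$ contribute to $R(\nu)$, so $R$ has polynomial growth. By (d),
$\eta^l\ch\cX^{\sing}=\sum_\nu R(\nu)f(\nu)$. By \eqref{eq:DR},
$\langle DR,\chi_\beta\rangle=|W|m_\beta(0)$, which says that $DR$ is the
constant function $|W|$. Proposition~\ref{prop:rad} yields
\[
  \eta^l\ch\cX^{\sing}\simeq|W|\int_\T\mathcal G_\epsilon
  \longrightarrow|W|\sum_{y\in Y}B_y(0).
\]
Comparing with \eqref{eq:K2} proves \eqref{eq:main2}.

Next put $R=(-1)^d\sum_{\beta\in\kappa+Q}\dim L(\beta)\,R_{\beta+2\rho}$. Now
\eqref{eq:DR} shows that $DR$ is the sum of the point masses
$\frac{|W|}{|Z|}\e(-(\kappa,z))$ at $z\in Z$. Using \eqref{eq:g} and
$\vol(Q)=|Z|\vol(P)$, we get
\[
  \eta^l\ch\cX^\kappa\simeq\frac{\Gamma_\epsilon(0)}{|Z|}\,\frac{g_\kappa}{(st)^d}
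  =\Bigl(\frac{2\pi}{\epsilon st}\Bigr)^{l/2}\frac{g_\kappa}{\vol(Q)\,(st)^d}.
\]
Comparing with \eqref{eq:K3} proves \eqref{eq:main3}.
\end{proof}

\subsection{Characters and Tail of the Colored Invariants}
We begin with a lemma on multiplicities.

\begin{lemma}\label{lem:ratio}
Let $A=\bigoplus_{n\ge0,\,\mu\in P}A_{n,\mu}$ be a finitely generated graded
domain whose part with $n=0$ is $\mathbb C$. Suppose that there is $p\ge1$ such
that, for each $\mu\in Q$, we have $A_{k,\mu}\ne0$ for all large $k\in p\Z$.
If $A_{n_0,\mu_0}\ne0$ and $\mu,\mu'\in\mu_0+Q$, then
$\dim A_{n,\mu}/\dim A_{n,\mu'}\to1$ as $n\to\infty$ in $n_0+p\Z$.
\end{lemma}

\begin{proof}
The function $H(n)=\dim A_{n,\mu'}$ is the Hilbert function of a finite module
over the finitely generated ring $\bigoplus_nA_{n,0}$. So it is eventually a
quasi-polynomial. It is positive for large $n\in n_0+p\Z$, since $A$ is a domain.
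Choose $k$ divisible by $p$ and by the period of $H$, with
$A_{k,\pm(\mu-\mu')}\ne0$. Multiplication by nonzero elements of these two spaces
gives $H(n-k)\le\dim A_{n,\mu}\le H(n+k)$. Finally $H(n\pm k)/H(n)\to1$.
\end{proof}

Let $V_n=\bigotimes_iL(n\lambda_i)$ with $\lambda=\sum_i\lambda_i\ne0$. Then
$\bigoplus_nV_n$ is the section ring of a globally generated line bundle on a
product of flag varieties, so it is a finitely generated domain. The origin is
interior to the convex hull of $W\lambda$. Hence a given $\mu\in Q$ is a weight
of $L(k\lambda)\subset V_k$ whenever $k\lambda\in Q$ and $k$ is large. The lemma
gives, for $\mu,\mu'\in\kappa+Q$,
\begin{equation}\label{eq:Kanade}
  \frac{m_{V_n}(\mu)}{m_{V_n}(\mu')}\longrightarrow1
  \qquad(n\to\infty,\ n\lambda\in\kappa+Q).
\end{equation}
The case of one factor is the relative asymptotic multiplicity conjecture
of~\cite{Kan3}.

For a finite-dimensional $\g$-module $V$ put
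\[
  M_\gamma(V)=\langle m_V,E_\gamma\rangle,\qquad
  \cJ^\partial(V)=\sum_{\gamma\in\partial}M_\gamma(V)X_\gamma .
\]
By (a), each $M_\gamma(V)$ is a fixed integer combination of weight
multiplicities. It does not depend on $s$ or $t$. Limits in $n$ are taken
coefficientwise in $q$.

\begin{theorem}\label{thm:T}
Let $\g$ be a simple Lie algebra and $s,t\geq1$ coprime. For every $V$,
\begin{equation}\label{eq:split}
  \cJ(V)=\cJ^\partial(V)+\eta(\tau)^l\sum_{\beta\in P_+}[V:L(\beta)]\,\ch\bL_\beta .
\end{equation}
At every root of unity, $\cJ^\partial(V)\simeq0$ and $X_\gamma\simeq0$ for
$\gamma\in\partial$. The tails are as follows.
\begin{enumerate}
\item For $T_{2s,2t}$ and $V_n=L(n\lambda)\otimes L(n\lambda)^*$ with $\lambda$
  regular dominant,
  \[ \lim_{n\to\infty}\bigl(\cJ(V_n)-\cJ^\partial(V_n)\bigr)=\eta^l\ch\cX^{\sing}. \]
\item For $T_{cs,ct}$ with $c\ge3$, let $V_n=L(n\rho)^{\otimes c}$ with $n$ of
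  fixed parity. Put $\kappa=\rho$ if $cn$ is odd and $\kappa=0$ otherwise. Then
  \[ \lim_{n\to\infty}
     \frac{\cJ(V_n)-\cJ^\partial(V_n)}{[L(n\rho)^{\otimes(c-1)}:L(n\rho+\kappa)]}
     =\eta^l\ch\cX^\kappa . \]
\item For $\g=\mathfrak{sl}_r$ and $V_n=L(n\varpi_1)^{\otimes c}$, the difference
  $\cJ(V_n)-\cJ^\partial(V_n)$ tends to $\eta^l\ch\cX^{\sing}$ if $c=r$. If
  $c=r+1$, it tends to $\eta^l\ch\cX^{j\varpi_1}$ along $n\equiv j\pmod r$.
\item For $c\geq1$ and $V_n=\bigotimes_{i=1}^cL(n\lambda_i)$ with
  $\lambda=\sum_i\lambda_i\neq0$, along $n\lambda\in\kappa+Q$ we have
  \[ \lim_{n\to\infty}\frac{\cJ(V_n)}{m_{V_n}(\kappa)}=\sum_{\nu\in\kappa+Q}f(\nu). \]
\end{enumerate}
\end{theorem}

\begin{proof}
By (a) and $W$-invariance, $m_V(\nu)=\sum_\gamma R_\gamma(\nu)M_\gamma(V)$. Hence
$\cJ(V)=\sum_\gamma M_\gamma(V)X_\gamma$. The sum converges coefficientwise,
because $R_\gamma(\nu)\ne0$ implies $|\nu|\ge|\gamma|$. By (b) and Weyl's
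integration formula, $M_{\beta+2\rho}(V)=(-1)^d[V:L(\beta)]$. With (d) this
proves \eqref{eq:split}.

By \eqref{eq:DR}, $DR=0$ for $R=R_\gamma$ with $\gamma\in\partial$, and also for
$R=m_V-(-1)^d\sum_\beta[V:L(\beta)]R_{\beta+2\rho}$. So the decay follows from
Proposition~\ref{prop:rad}.

Only finitely many $\beta$ contribute to a given power of $q$ in
\eqref{eq:split}. For (1)--(3) it is therefore enough to study $[V_n:L(\beta)]$
with $\beta$ fixed. We use the Brauer--Klimyk rule: for regular $\lambda$ and
large $n$, the module $L(n\lambda)\otimes L(\beta)$ is the sum of the
$L(n\lambda+\mu)$ with multiplicities $m_\beta(\mu)$. It gives
$[V_n:L(\beta)]=m_\beta(0)$ in case (1).

In case (2), let $A_{n,\mu}$ be the space of highest weight vectors of weight
$n\rho+\mu$ in $L(n\rho)^{\otimes(c-1)}$. As $L(n\rho)$ is self-dual, the rule gives
\[
  [V_n:L(\beta)]=\sum_\mu m_\beta(\mu)\dim A_{n,\mu}\qquad(n\gg0).
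\]
So (2) follows if Lemma~\ref{lem:ratio} applies with $p=2$. The ring $A$ consists
of the invariants of a maximal unipotent subgroup in a finitely generated domain,
so it is again such a domain~\cite{Gro}. It is nonzero in the degrees
\[
  (1,(c-2)\rho),\qquad(1,(c-2)\rho-\alpha_i),\qquad(2,-2\rho).
\]
The last comes from a cyclic product of invariant pairings on $L(\rho)$.
Given $\mu\in Q$, fix $j_0$ such that $2j\rho-\mu=\sum_ik_i\alpha_i$ has all
$k_i\ge0$ for $j\ge j_0$. For large even $k$, choose an even $m$ with
$m(c-1)-k=2j$ and $j_0\le j<j_0+c$. Then $(k,\mu)$ is the sum of the degrees
above with the nonnegative coefficients $m-\sum_ik_i$, $k_i$ and $(k-m)/2$.
Thus $A_{k,\mu}\ne0$, as required.

In case (3), $[V_n:L(\beta)]$ is a Kostka number. By~\cite[\S4]{Kan2}, for large
$n$ it equals $m_\beta(0)$ if $c=r$, and it equals $\dim L(\beta)$ if $c=r+1$ and
$\beta\in n\varpi_1+Q$. Finally, (4) follows from \eqref{eq:RJ} and
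\eqref{eq:Kanade}.
\end{proof}

For $\mathfrak{sl}_2$ and $n=N-1$, the term $\cJ^\partial(V_n)$ in (1) is
$NX_0=N\Phi^{(1,1)}_{s,t}$ in the notation of~\cite{HS}, so we recover their
formula for the tail. Part (2) with $c=3$, where the denominator is $1$, recovers
their formulas for $T_{3s,3t}$. For $s=1$ the term $\cJ^\partial$ vanishes, and
(3) reduces to the cases $c=r,r+1$ of~\cite{Kan2}. For simply-laced $\g$,
$s,t\ge h$ and $\kappa=0$, the limit in (4) is $\eta^l$ times the vacuum
character of the minimal model. For $c=1$ this was obtained in~\cite{Kan3}
assuming \eqref{eq:Kanade}.

\begin{remark}
By \eqref{eq:Kdef} and \eqref{eq:split}, the invariant of a torus knot is
determined by a single irreducible character:
$\langle T_{s,t}\rangle_\zeta
=\omega\lim_{\epsilon\downarrow0}\eta^l\ch\bL_{(N-1)\rho}/((\epsilon N)^d\Pi)$.
\end{remark}

\begin{remark}
Let $\mu,\mu'\in P$ be such that $\mu/s$ and $\mu'/t$ lie in the open alcove
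$\cA$ of Section~\ref{sec:cone}. Replace $\xi$ in \eqref{eq:f} by
$\sigma\mu/s-\sigma'\mu'/t$, and $\bL_\beta$ by
$\bL(\beta+2\rho+w_0\mu/s-\mu'/t)$. Then Theorem~\ref{thm:T} holds with the same
proof. So does \eqref{eq:main2}, with its left side defined by \eqref{eq:Kdef}.
For $\mathfrak{sl}_2$ this is the family labeled by $(n,m)$ in~\cite{HS}.
\end{remark}

\section{log VOA and the Nilpotent Cone}\label{sec:cone}

It remains to prove Proposition~\ref{prop:E}. The basis $E_\gamma$ is the one
introduced by Ostrik~\cite{Ost} and described geometrically by
Bezrukavnikov~\cite{Bez}. A related use of coherent sheaves for affine characters
appears in~\cite{BKK}.

Let $\widetilde W=P\rtimes W\supset W_\aff=Q\rtimes W$, with translations
$\tr_\nu$. The length $\len$ and the Bruhat order are defined by the alcove
$\cA=\{x:0<(x,\alpha^\vee)<1\text{ for all }\alpha>0\}$. Let $P_{y,w}$ and
$Q_{w,y}$ be the Kazhdan--Lusztig polynomials and their inverses. The elements
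$\ul w=\sum_yP_{y,w}(1)\,y$ form a basis of $\Q[\widetilde W]$, and the dual
functionals are
\[
  \phi_w(y)=(-1)^{\len(y)-\len(w)}Q_{w,y}(1).
\]
For $\gamma\in P_+$ let $w_\gamma$ be the shortest element of $W\tr_\gamma W$. If
$\gamma$ is regular, then $w_\gamma=\tr_\gamma w_0$.

\subsection{Perverse Coherent Sheaves}
Let $G$ be the simply connected group of $\g$, let
$\pi\colon\widetilde{\mathcal N}\to\mathcal N$ be the Springer resolution, and put
$\mathcal F_\nu=R\pi_*\mathcal O(\nu)$. We use the following facts on
$G$-equivariant perverse coherent sheaves on $\mathcal N$, from~\cite{Bez03}
and~\cite[Theorems 1 and 2, Corollary 1]{Bez}.
\begin{itemize}
\item The $\mathcal F_\nu$ are perverse, and the class $[\mathcal F_\nu]$ depends
  only on $W\nu$. These classes form a basis of the Grothendieck group.
\item The simple objects $IC_\gamma$ are labeled by $P_+$, and
  $[\mathcal F_\nu:IC_\gamma]=Q_{w_\gamma,y}(1)$ for every $y\in W\tr_\nu W$.
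\item The simple objects supported at $0$ are the skyscrapers
  $L(\beta)\otimes\mathbb C_0[-d]$.
\end{itemize}
Identify the rational Grothendieck group with $\Q[P]^W$ by
$[\mathcal F_\nu]\mapsto\av(e^\nu)$. By the projection formula, tensoring with
$L(\lambda)$ becomes multiplication by $\chi_\lambda$. Define
\[
  E_\gamma=[IC_\gamma],\qquad R_\gamma(\nu)=[\mathcal F_\nu:IC_\gamma].
\]
Then (a) holds, since $w_\gamma\le\tr_\nu$ implies $\gamma\le\nu^+$. The Koszul
resolution of the zero section of $\widetilde{\mathcal N}$ gives
$[\mathbb C_0]=\av\prod_{\alpha>0}(1-e^{\alpha})=D/|W|$. Hence
$(-1)^d\chi_\beta D/|W|$ is one of the $E_\gamma$. Its highest weight shows that
$\gamma=\beta+2\rho$, which proves (b).

We turn to (c). The argument was suggested by the exactness of local cohomology
functors on perverse coherent sheaves~\cite{Kop}, but we only use that tensoring
with $L(\lambda)$ preserves perversity. Thus $\chi_\lambda E_\gamma$ has
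nonnegative coefficients in our basis.

For $\Xi\in\Q[P]^W$ and $j=1,2$, let $\Lambda^j_\mu(\Xi)$ be the coefficient of
$e^\mu$ in $|W|\,\Xi\prod_{\alpha>0}(1-e^{-\alpha})^{-j}$, expanded in the
$e^{-\alpha}$. Fix $\Xi$ and $\mu$, and let $\lambda\in P_+$ be far from the
walls. We claim that the coefficient of $E_{\lambda+\mu}$ in $\chi_\lambda\Xi$ is
$\Lambda^2_\mu(\Xi)$.

Indeed, if $E_\gamma$ occurs in $\chi_\lambda\Xi$ and
$\Lambda^1_{\lambda+\mu}(E_\gamma)\ne0$, then $\lambda+\mu\le\gamma\le\lambda+\nu$
for some weight $\nu$ of $\Xi$. So $\gamma-\lambda$ lies in a finite set
independent of $\lambda$, and $\gamma=\beta+2\rho$ with $\beta\in P_+$. By (b),
\[
  |W|\,E_{\beta+2\rho}\prod_{\alpha>0}(1-e^{-\alpha})^{-1}
  =\sum_w\sgn(w)\,e^{w(\beta+\rho)+\rho},
\]
so that $\Lambda^1_{\lambda+\mu}(E_\gamma)=\delta_{\gamma,\lambda+\mu}$. The
coefficient in question is therefore
\[
  \Lambda^1_{\lambda+\mu}(\chi_\lambda\Xi)
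  =\sum_w\sgn(w)\,\Lambda^2_{\mu+\lambda+\rho-w(\lambda+\rho)}(\Xi).
\]
Only $w=1$ contributes, which proves the claim.

It follows that $\Lambda^2_\mu(E_\gamma)\ge0$ for all $\mu$ and $\gamma$. By (a),
$\Lambda^2_\gamma(E_\gamma)$ is the order of the stabilizer of $\gamma$ in $W$.
Applying $\Lambda^2_\gamma$ to (a), we get
\[
  R_\gamma(\nu)\le\sum_{w\in W}K_2(w\nu-\gamma),\qquad\text{where}\quad
  \sum_\mu K_2(\mu)e^\mu=\prod_{\alpha>0}(1-e^\alpha)^{-2}.
\]
As $K_2(\mu)=O((1+|\mu|)^{2d})$, and $|\gamma|\le|\nu|$ whenever
$R_\gamma(\nu)\ne0$, this proves (c).

\subsection{Characters of $W$-algebra Modules}
For $a\in\overline\cA$ let $W_a$ be its stabilizer in $W_\aff$, with longest
element $w_a$. Below, $\varepsilon>0$ is sufficiently small.

\begin{lemma}\label{lem:ch}
Let $a\in\overline\cA\cap\frac1sP$ and $b\in\overline\cA\cap\frac1tP$. If
$w\in\widetilde W$ is longest in $W_bwW_a$, then
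\[
  \eta^l\ch\bL(w(a)-b)=\sum_{y\in\widetilde W}\phi_w(y)\,q^{\frac{st}2|y(a)-b|^2}.
\]
\end{lemma}

\begin{proof}
Moving $a$ by an element of length zero, we may assume $w\in W_\aff$. Choose
$\sigma\in W$ with $b+\varepsilon\sigma^{-1}\rho\in\cA$. For $y\in W_\aff$ let
$\hat\lambda_y$ be an affine weight of level $k$ with finite part
$s\sigma(y(a)-b)-\rho$. The pairing of $\hat\lambda_y+\hat\rho$ with the coroot of
the real root $\sigma\alpha+n\hat\delta$ is $s\varphi(y(a))$, where
\[
  \varphi(x)=(x,\alpha^\vee)+j,\qquad j=\frac n{d_\alpha t}-(b,\alpha^\vee).
\]
Since $s$ is prime to $d_\alpha t$, the pairing is an integer exactly when
$j\in\Z$, and every $j\in\Z$ occurs. Such a root is positive exactly when
$\varphi(b+\varepsilon\sigma^{-1}\rho)>0$, that is, when $\varphi>0$ on $\cA$.
Hence the integral Weyl group is the Coxeter group $W_\aff$. The weight
$\hat\lambda_1+\hat\rho$ is dominant with stabilizer $W_a$, and
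$y\circ\hat\lambda_1\equiv\hat\lambda_y$ modulo $\hat\delta$.

As $w$ is longest in $wW_a$, the theorem of Kashiwara and
Tanisaki~\cite[Theorem 1.1]{KT} gives
$\ch L(w\circ\hat\lambda_1)=\sum_y\phi_w(y)\ch M(y\circ\hat\lambda_1)$ for the
affine Lie algebra. As $w$ is longest in $W_bw$, the finite part of
$\hat\lambda_w$ is antidominant. In that case Arakawa's
theorem~\cite[\S7.7]{Ara} states that the same formula holds for the
corresponding irreducible and Verma modules of $\mathcal W^k(\g)$.
\end{proof}

For $y=\tr_\nu\sigma$ we have $\phi_{w_\gamma}(y)=\pm\sgn(\sigma)R_\gamma(\nu)$.
The sign depends only on $\gamma$, and it is $(-1)^d$ when $\gamma$ is regular.
With this sign, for all $s$ and $t$,
\begin{equation}\label{eq:X}
  \pm X_\gamma=\sum_{y}\phi_{w_\gamma}(y)\,q^{\frac{st}2|y(\rho/s)-\rho/t|^2}.
\end{equation}
If $s,t\ge h$, then $\rho/s$ and $\rho/t$ lie in $\cA$, and Lemma~\ref{lem:ch}
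proves (d).

\subsection{Small $s$ and $t$}
When $s<h$ or $t<h$, we must show that the sum \eqref{eq:X} with
$\gamma=\beta+2\rho$ still gives a single irreducible character. We use the
lowest two-sided cell $\mathbf c$ of $\widetilde W$.

Let $\mathfrak B$ be the set of $x\in\widetilde W$ such that $x\cA$ lies in the
box $0<(\cdot,\alpha_i^\vee)<1$, $i=1,\dots,l$. It contains the involution
$x_*=\tr_\rho w_0$. Write $C_xC_y=\sum_zh_{x,y,z}C_z$ for the product of
Kazhdan--Lusztig basis elements in the Hecke algebra over $\Z[v^{\pm1}]$,
normalized so that $C_w$ specializes to $\ul w$ at $v=1$. We need three known
facts.
\begin{enumerate}
\item[(H1)] Each element of $\mathbf c$ is uniquely of the form
  $[x_1,\beta,x]=x_1^{-1}w_0\tr_\beta x$, with $x_1,x\in\mathfrak B$ and
  $\beta\in P_+$. It has the same right descent set as $w_0x$. Moreover
  $\ul{[x_1,\beta,x]}=H_{x_1,\beta}\,\ul{w_0x}$, where
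  $H_{x_1,\beta}\in\Q[\widetilde W]$ is independent of $x$. See~\cite{Shi,Xi}
  and~\cite[Sections 3 and 4]{Bla}.
\item[(H2)] The $h_{x,y,z}$ have nonnegative coefficients and degree at most $d$.
  Degree $d$ occurs only if $x,y,z\in\mathbf c$. For $z\in\mathbf c$ there is
  $z_1\in\mathbf c$ with $\deg h_{z_1,z,z}=d$. The $C_w$ with $w\in\mathbf c$ span
  a two-sided ideal. See~\cite{Lus,Shi}.
\item[(H3)] If $w$ is longest in $wW_a$ and $u$ is longest in $W_au$, then
  $h_{w,u,z}$ is the product of $\sum_{y\in W_a}v^{2\len(y)-\len(w_a)}$ and a
  Laurent polynomial with nonnegative integer coefficients which is invariant
  under $v\mapsto v^{-1}$. This is the decomposition theorem for convolution over
  a partial affine flag variety; compare~\cite{Wil}.
\end{enumerate}

Define $x_s\in W_\aff$ by $\rho/s+\varepsilon\rho\in x_s\cA$, and put
$a=x_s^{-1}(\rho/s)\in\overline\cA$. Then $x_s$ is longest in $x_sW_a$. The alcove
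of $x_0=x_*x_sw_a$ contains $\rho-\rho/s+\varepsilon\rho$, so $x_0\in\mathfrak B$.
For $x\in\mathfrak B$, the element $w_0x$ is longest in $w_0xW_a$ exactly when
$x(a)+\varepsilon\rho\in x\cA$. In particular this holds for $x=x_0$.

\begin{lemma}\label{lem:tr}
Let $z=[x_1,\beta,x_*]$ and $z'=zx_sw_a=[x_1,\beta,x_0]$. Then
$\phi_z(Hx_s^{-1})=\phi_{z'}(H)$ for every right $W_a$-invariant
$H\in\Q[\widetilde W]$.
\end{lemma}

\begin{proof}
Put $u=x_s^{-1}$ and $S=\sum_{\sigma\in W}\sgn(\sigma)\sigma$. We must show that
$\phi_z(\ul w\,u)=\delta_{w,z'}$ whenever $w$ is longest in $wW_a$.

The kernel of $H\mapsto HS$ is spanned by the $\ul y$ with $y$ not shortest in
$yW$. By (H1), $z$ is shortest in $zW$, because $w_0x_*=\tr_{-\rho}$ is. So
$\phi_z(H)$ depends only on $HS$. We shall also use that $y\le x$ implies
$|y(a)|\le|x(a)|$. This holds because each step up in the Bruhat order reflects
the alcove in a hyperplane, away from the side containing $\cA$.

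\emph{Step 1: $w\in\mathbf c$.} Let $w=[x_1',\beta',x]$. Then $w_0x$ is longest in
$w_0xW_a$, so $sx(a)$ is a dominant weight whose coordinates are at most $s-1$.
Hence $|x(a)|\le(1-1/s)|\rho|$, with equality only if $x(a)=\rho-\rho/s$.

The element $\ul{w_0x}$ is a combination of terms $\ul{w_0}\,y$ with $y\le x$. For
$\nu=x_sy^{-1}(0)$ we have $\ul{w_0}\,yuS=\ul{w_0}\,\tr_{-\nu}S$, which vanishes
if $\nu$ is singular. If $\nu$ is regular, then $|\nu|\ge|\rho|$, and
\[
  (1-1/s)|\rho|\le|\nu-\rho/s|=|y(a)|\le|x(a)|\le(1-1/s)|\rho| .
\]
This forces $\nu=\rho$ and $x(a)=\rho-\rho/s$. The first equality says that
$y\in Wx_*x_s$, so $x\in W_\aff x_0$. The second says that $x\cA=x_0\cA$. Thus
$x=x_0$. The coset $Wx_*x_s$ has coefficient $1$ in $\ul{w_0x_0}$, since it lies
in the double coset $Wx_0W_a$, whose longest element is $w_0x_0$. Therefore
\[
  \ul{w_0x}\,uS=\delta_{x,x_0}\,\ul{w_0}\,\tr_{-\rho}S
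  =\delta_{x,x_0}\,\ul{w_0x_*}\,S .
\]
The second equality is the first one for $s\ge h$, where $u=1$ and $x_0=x_*$.
Multiplying by $H_{x_1',\beta'}$ gives $\phi_z(\ul w\,u)=\delta_{w,z'}$.

\emph{Step 2: $\ul u\,S=\ul{w_a}\,uS$.} The element $\ul u$ is a combination of
terms $\ul{w_a}\,y$, where $y\le u$ is longest in $W_ay$. The weight $sy^{-1}(a)$
has norm at most $|\rho|$. If it is fixed by a reflection $r_\alpha\in W$, then
$yr_\alpha y^{-1}\in W_a$, and so $\ul{w_a}\,yS=0$. Otherwise it equals
$\sigma\rho$ for some $\sigma\in W$, and $y^{-1}$ is the longest element of
$\sigma x_sW_a$. Then $\len(y)\ge\len(\sigma x_s)=\len(\sigma)+\len(u)$, which
forces $y=u$. This proves the claim. Consequently
\begin{equation}\label{eq:h}
  h_{w,u,z}(1)=|W_a|\,\phi_z(\ul w\,u)\qquad
  \text{whenever $w$ is longest in $wW_a$.}
\end{equation}

\emph{Step 3: $w\notin\mathbf c$.} We imitate the standard argument that the
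socle of a translated simple module stays in the same cell. By Step~1,
\eqref{eq:h} and (H3), we have $\deg h_{w',u,z}\le\len(w_a)$ for every
$w'\in\mathbf c$ which is longest in $w'W_a$. Suppose that
$\phi_z(\ul w\,u)\ne0$. Then $\deg h_{w,u,z}\ge\len(w_a)$ by \eqref{eq:h} and (H3).
Take $z_1$ as in (H2). By positivity, the coefficient of $C_z$ in
$C_{z_1}(C_wC_u)$ has degree at least $d+\len(w_a)$.

On the other hand, this coefficient equals $\sum_{w'}h_{z_1,w,w'}h_{w',u,z}$.
Only elements $w'\in\mathbf c$ which are longest in $w'W_a$ occur, and
$\deg h_{z_1,w,w'}<d$ because $w\notin\mathbf c$. The sum has degree less than
$d+\len(w_a)$, a contradiction.
\end{proof}

We can now finish the proof of (d). Define $x_t$ and $b=x_t^{-1}(\rho/t)$ in the
same way, and let $z=w_{\beta+2\rho}=[x_*,\beta,x_*]$. Apply Lemma~\ref{lem:tr} to
$z$. Then apply it, with $t$ in place of $s$, to
$(z')^{-1}=[x_0,-w_0\beta,x_*]$, and use the anti-automorphism $y\mapsto y^{-1}$.
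For every $H$ which is left $W_b$-invariant and right $W_a$-invariant, we get
\[
  \phi_z(x_tHx_s^{-1})=\phi_{z''}(H),\qquad z''=w_bx_t^{-1}zx_sw_a .
\]
By (H1), $z''$ is longest in $W_bz''W_a$. Substitute $x_tyx_s^{-1}$ for $y$ in
\eqref{eq:X} and group the terms by double cosets. Lemma~\ref{lem:ch} then gives
\[
  (-1)^dX_{\beta+2\rho}=\sum_y\phi_{z''}(y)\,q^{\frac{st}2|y(a)-b|^2}
  =\eta^l\ch\bL(z''(a)-b).
\]
Finally, $z''(a)-b$ is $W$-conjugate to
$z(\rho/s)-\rho/t=\beta+2\rho-\rho/s-\rho/t$. This completes the proof of
Proposition~\ref{prop:E}, and with it the proofs of Theorems~\ref{thm:K}
and~\ref{thm:T}.

\end{document}
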